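\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\A{{\mathbf A}} \newcommand\bP{{\mathbf P}}
\newcommand\F{{\mathbf F}} \newcommand\G{{\mathbf G}}
\newcommand\Z{{\mathbf Z}} \newcommand\LL{{\mathbf L}}
\newcommand\cab{{\mathcal C}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Graph hypersurfaces and a fixed Tate twist]{Graph hypersurfaces are universal up to a fixed Tate twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belkale and Brosnan proved that the hypersurfaces defined by Kirchhoff polynomials of graphs generate the Grothendieck ring of schemes over $\Z$ once all the classes $\LL^n-\LL$ are inverted. The denominator in their proof depends on the scheme to be represented. We show that one denominator serves for all schemes: for every $X$ of finite type over $\Z$, the class $\LL^7[X]$ is an integer combination of classes of projective graph hypersurfaces. We also show that the exponent $7$ cannot be replaced by $2$.
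\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graph Hypersurfaces}
Graphs in this paper are finite and may have loops and multiple edges. The Kirchhoff polynomial of a connected graph $G$ with edge set $E$ is
$$
P_G=\sum_T\prod_{e\notin T}x_e,
$$
with $T$ ranging over the spanning trees. Write $Y_G\subset\A^E$ for the locus $P_G\ne0$. When $E\neq\emptyset$, write $\overline Y_G$ for the same locus in $\bP^{\#E-1}$.

Let $K$ be the Grothendieck ring of schemes of finite type over $\Z$, and put $\LL=[\A^1]$. We study the subgroup $R\subset K$ generated by the classes $[\overline Y_G]$. Trees and cycles show that $R$ is equally the subgroup generated by the projective hypersurfaces $P_G=0$.

Kontsevich conjectured that $\#Y_G(\F_q)$ is always a polynomial in $q$. This holds for small graphs \cite{Ste}, but Belkale and Brosnan \cite{BB} disproved it by the following universality theorem.

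\begin{theorem}[Belkale--Brosnan]\label{th:BB}
For every scheme $X$ of finite type over $\Z$ there is a product $s$ of classes $\LL^n-\LL$, $n>1$, such that $s[X]$ is a $\Z[\LL]$-linear combination of classes $[Y_G]$.
\end{theorem}

Their proof divides by a Vandermonde determinant for each rank condition in a matroid encoding $X$. Both the power of $\LL$ in $s$ and the cyclotomic part of $s$ therefore grow with the complexity of $X$. Aluffi and Marcolli \cite{AM} showed that some power of $\LL$ is unavoidable, and asked whether it is enough to invert $\LL$.

\subsection{The Main Theorem}
We prove that a single power of $\LL$ is enough, whatever the dimension of $X$ and the number of its equations.

\begin{theorem}\label{th:main}
$\LL^7K\subset R$.
\end{theorem}

Thus membership in $R$ depends only on the residue of a class modulo $\LL^7$. Counting points gives the following.

\begin{corollary}
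For every scheme $X$ of finite type over $\Z$ there are graphs $G_i$ and integers $n_i$ such that, for all prime powers $q$,
$$
q^7(q-1)\,\#X(\F_q)=\sum_i n_i\,\#Y_{G_i}(\F_q).
$$
\end{corollary}

\begin{remark}
Theorem~\ref{th:main} answers the question of Aluffi and Marcolli for projective hypersurfaces. For the affine complements the extra factor $\LL-1$ cannot be dropped. By homogeneity, every $[Y_G]$ lies in $\Z+(\LL-1)K$. The Hodge--Deligne polynomial modulo $uv-1$ shows that no power of $\LL$ multiplies the class of an elliptic curve into that subgroup.
\end{remark}

\subsection{The Size of the Exponent}
The first term of $\#Y_G(\F_q)$ which can fail to be polynomial is the coefficient of $q^2$. Up to sign, this is the $c_2$ invariant of Schnetz \cite{Sch} and Brown--Schnetz \cite{BS}. It already detects modular forms \cite{BS}, but it is not universal.

\begin{theorem}\label{th:lower}
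$\LL^2[\Spec\F_8]\notin R$.
\end{theorem}

So there is a least $N$ with $\LL^NK\subset R$, and $3\le N\le7$. We have not been able to determine it.

\subsection{Overview}
Imposing an equation by means of a graph normally costs a factor of $\LL$. To prove Theorem~\ref{th:main} we must impose arbitrarily many equations at a bounded total cost.

Section~\ref{sec:networks} sets up a calculus of electrical networks. Its one identity is the star--mesh transformation, with the degenerate loci retained. In Section~\ref{sec:invert} we use it to show that $R[\LL^{-1}]=K[\LL^{-1}]$, with no control of the exponent. This lets us discard, at the end, any factor in $\Z[\LL]$ with constant term $\pm1$.

In Section~\ref{sec:cable} we construct a long band graph, the \emph{cable}, whose contribution is divisible by exactly $\LL^2$ regardless of its length. In Section~\ref{sec:gates} we show that certain of its edges can be traded for equations at no further cost. This yields gates which subtract and multiply. Section~\ref{sec:proof} assembles the gates to evaluate an arbitrary polynomial. Theorem~\ref{th:lower} is proved in Section~\ref{sec:lower}.

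We do not use Mn\"ev's theorem, although the gates are von Staudt constructions, as in \cite{BB}. The idea of computing with auxiliary registers whose contents are unknown and later cancel is familiar from the work of Ben-Or and Cleve \cite{BC}.

\section{Preliminary Results}

Following Stanley \cite{Sta}, we work mostly with the dual polynomial $Q_G=\sum_T\prod_{e\in T}x_e$, which is zero for disconnected $G$. Let $X_G$ and $\overline X_G$ be the affine and projective loci where $Q_G\neq0$. The stratification in the next proof is Stanley's; see also \cite{BB}.

\begin{proposition}\label{pr:R}
$R$ is a $\Z[\LL]$-module containing $\Z[\LL]$. It contains $[X_G]$ and $[X_G\cap\{x_e=1\}]$ for every graph $G$ and edge $e$.
\end{proposition}

\begin{proof}
Trees give the classes of all projective spaces. If $G$ has a cycle, attaching a pendant edge multiplies $[\overline Y_G]$ by $\LL$. This proves the first assertion.

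Let $\tau(G)$ be the class of the part of $\overline Y_G$ where no coordinate vanishes, with $\tau(G)=0$ for disconnected $G$. Inverting the coordinates identifies this part with the corresponding part of $\overline X_G$. Stratifying by the set $I\subsetneq E$ of vanishing coordinates gives
\begin{equation}\label{eq:strata}
[\overline Y_G]=\sum_{I\text{ a forest}}\tau(G/I),\qquad
[\overline X_G]=\sum_I\tau(G-I).
\end{equation}
The first formula gives $\tau(G)\in R$ by induction on $\#E$. The second then gives $[\overline X_G]\in R$, and hence $[X_G]\in R$. Its terms with $e\notin I$ add up to $[X_G\cap\{x_e=1\}]$.
\end{proof}

\begin{lemma}\label{le:hyp}
The group $K$ is generated by the classes of the schemes $V(f)\subset\A^d$, with $d\geq0$ and $f\in\Z[x_1,\dots,x_d]$. The same holds with $\G_m^d$ in place of $\A^d$.
\end{lemma}

\begin{proof}
Every scheme of finite type is stratified by closed subschemes of affine spaces, and these by closed subschemes of tori. By inclusion--exclusion, $[V(f_1,\dots,f_r)]$ is an alternating sum of the classes $[V(\prod_{i\in I}f_i)]$.
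\end{proof}

\section{Networks}\label{sec:networks}

In this section we introduce the families of symmetric matrices used in all later constructions. For linear forms $\ell,\ell'$ we write
$$
\ell^2=\ell\otimes\ell,\qquad \ell\cdot\ell'=\ell\otimes\ell'+\ell'\otimes\ell .
$$
These are symmetric matrices, and $(\ell+\ell')^2=\ell^2+\ell\cdot\ell'+\ell'^2$. We never divide by $2$.

\subsection{Definitions}

\begin{definition}
A \emph{network} consists of a scheme $T$ of finite type over $\Z$ (the \emph{parameters}), a finite set of variables (the \emph{nodes}), a symmetric matrix $S$ indexed by the nodes, and a finite labelled family of linear forms in the nodes (the \emph{terminals}). All coefficients lie in $\mathcal O(T)$. The form $0$ always counts as a terminal. The \emph{value} of the network is the class of the open set $\det S\ne0$ in $T$.
\end{definition}

There are three \emph{graph operations} on networks.
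\begin{enumerate}
\item Adjoin a new node, and make it a terminal.
\item Join terminals $p,p'$ by an edge. That is, replace $T$ by $T\times\A^1$ and add $x(p-p')^2$ to $S$, where $x$ is the new parameter.
\item Duplicate a terminal, or forget one.
\end{enumerate}
Starting from the empty network, these produce the reduced generic Laplacian of a graph $G$, with $0$ as the deleted vertex. By the Matrix-Tree theorem the value is $[X_G]$, which lies in $R$.

Fix a localization $\Lambda$ of $\Z[\LL]$, and consider formal $\Lambda$-linear combinations of networks with the same terminal labels. Two combinations are \emph{equivalent} if they have the same value in $\Lambda\otimes_{\Z[\LL]} K$ after every sequence of graph operations. An operation is \emph{legal} on a class of networks if, on that class, it is equivalent to a fixed $\Lambda$-linear combination of sequences of graph operations. For example, adding an edge with weight $x\in\G_m$ is legal: it is adding an edge, minus doing nothing.

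A combination is \emph{graphic} if it results from the empty network by a legal operation. Legal operations preserve graphic combinations, and the value of a graphic combination lies in $\Lambda\otimes_{\Z[\LL]} R$.

The following changes give equivalent combinations.
\begin{enumerate}
\item[(E1)] Cutting $T$ into locally closed pieces, changing parameters, or replacing an unused factor of $T$ by its class when that class lies in $\Z[\LL]$.
\item[(E2)] Making an invertible linear substitution of the nodes, in $S$ and in the terminals.
\end{enumerate}
For the next two, let $n$ be a node which occurs in no terminal, and write $S=\sigma n^2+n\cdot\ell+S'$ with $\ell$ and $S'$ free of $n$.
\begin{enumerate}
\item[(E3)] If $\sigma$ is invertible, deleting $n$ and replacing $S$ by $S'-\ell^2/\sigma$.
\item[(E4)] If $\sigma=0$, adding to $S'$ a multiple of $\ell^2$ or a term $\ell\cdot\ell'$. If moreover $\ell=z-\ell''$ for a node $z$ not occurring in $\ell''$, deleting $n$ and $z$ and substituting $\ell''$ for $z$ everywhere.
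\end{enumerate}
Indeed, row and column operations show that (E2)--(E4) multiply the determinant by a unit. This remains so after adding any terms in the terminals and in new nodes.

\subsection{The Star Identity}
Let $z,p$ be terminals, and let $v$ be a difference of two terminals. With new parameters $\sigma,t\in\A^1$, define three operations:
\begin{align*}
F(z,p,v)&:\ \text{add }\sigma(z-p)^2+t\,v\cdot(z-p);\\
D(z,p,v)&:\ \text{add }t\,v\cdot(z-p);\\
C(z,p,v)&:\ \text{adjoin a non-terminal node $n$ and add }n\cdot(z-p-tv).
\end{align*}

Say that a network \emph{absorbs} $v^2$ if it has the following property. After adjoining any new parameters, new nodes, and terms in the terminals and new nodes, adding $v^2$ times a function of the new parameters gives an equivalent network. This holds, for instance, if $S$ has a term $xv^2$ whose parameter $x\in\A^1$ occurs nowhere else.

\begin{lemma}\label{le:star}
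Consider networks which absorb $v^2$.
\begin{enumerate}
\item[(a)] Adjoin a node $n$, apply $F(n,p,v)$, join $n$ to $z$ by an edge of nonzero weight, and forget $n$. This is equivalent to applying
$$
(\LL-2)F(z,p,v)+D(z,p,v)+(\LL-1)C(z,p,v).
$$
\item[(b)] If $p+v$ is a terminal, then the operations $F(z,p,v)$ and $D(z,p,v)+(\LL-1)C(z,p,v)$ are legal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\zeta=z-p$, use $\nu=n-p$ as the new node, and let $r\in\G_m$ be the weight of the edge. We have added
$$
(\sigma+r)\nu^2+\nu\cdot(tv-r\zeta)+r\zeta^2.
$$
Where $\sigma+r\neq0$, rule (E3) leaves $\sigma'\zeta^2+t'v\cdot\zeta$ and a multiple of $v^2$, with
$$
\sigma'=r-\frac{r^2}{\sigma+r},\qquad t'=\frac{rt}{\sigma+r}.
$$
The parameters $(\sigma',t',r)$ are subject only to $r\ne0$ and $r\neq\sigma'$. The unused parameter $r$ contributes $\LL-2$ over $\sigma'\ne0$ and $\LL-1$ over $\sigma'=0$. This gives $(\LL-2)F+D$.

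Where $\sigma=-r$, rescaling $\nu$ and $t$ gives $\nu\cdot(\zeta-tv)+r\zeta^2$. By (E4) we may replace $\zeta^2$ by $t^2v^2$, which is absorbed. This gives $(\LL-1)C$.

(b) Edges from $z$ to $p$ and to $p+v$ add $(x+x')\zeta^2-x'v\cdot\zeta+x'v^2$. So $F$ is legal, and the rest follows from (a).
\end{proof}

\section{Inverting the Lefschetz Class}\label{sec:invert}

Here we remove the cyclotomic factors from Theorem~\ref{th:BB}. The duality we use is of the same kind as the MacWilliams identities for the rank metric \cite{Del}, which Ravagnani \cite{Rav} applied to matrices with prescribed zeros. In this section $\Lambda=\Z[\LL,\LL^{-1}]$.

\begin{theorem}\label{th:invert}
For every $X$ of finite type over $\Z$ there is an $M$ with $\LL^M[X]\in R$.
\end{theorem}

We need two lemmas. The first is a variant of Valiant's construction \cite{Val}. Call two positions in a matrix \emph{adjacent} if they share a row or a column.

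\begin{lemma}\label{le:valiant}
For $f\in\Z[x_1,\dots,x_d]$ there is a square matrix $\xi$ with entries in $\{0,x_0,\dots,x_d\}$ such that:
\begin{enumerate}
\item[(a)] the positions of each variable form a nonempty connected set;
\item[(b)] at $x_0=1$, the corank of $\xi$ is $0$ where $f\ne0$ and $1$ where $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f$ as a sum of monomials with signs. For each monomial take a directed path from a common source to a common sink, with edges labelled by its variables. Pad the paths with edges labelled $x_0$, so that each has length at least $2$, and has even length exactly when its sign is positive. Let $A$ be the weighted adjacency matrix.

Delete from $x_0I+A$ the row of the sink and the column of the source. At $x_0=1$ the result has determinant $\pm f$, by Cramer's rule and the expansion $(I+A)^{-1}=\sum(-A)^i$. The interior vertices index an invertible submatrix of size one less. So (b) holds.

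Now append $d+1$ columns, filled respectively with $x_1,\dots,x_d,x_0$. Then append $d+1$ rows having $x_0$ on the diagonal and in the last column, and $0$ elsewhere. This preserves (b) and ensures (a).
\end{proof}

For a function $\phi$ on a scheme $W$, put
$$
\langle W,\phi\rangle=[\{\phi=0\}]-[\{\phi=1\}].
$$
This is additive in $W$. It vanishes if $W=W'\times\A^1$ and $\phi$ is affine in the last coordinate with invertible slope.

Let $\Sym^m$ be the scheme of nondegenerate symmetric $m\times m$ matrices. For distinct indices $a_1,b_1,\dots,a_r,b_r$, put
$$
\nu_m(r)=\Big\langle\Sym^m,\sum_{i\le r}S_{a_ib_i}\Big\rangle .
$$
Stratifying by the first row gives the usual values \cite{Mac} of $\nu_m(0)=[\Sym^m]$. For $m=0,1,2,3$ they are
$$
1,\qquad \LL-1,\qquad \LL^2(\LL-1),\qquad \LL^2(\LL-1)(\LL^3-1).
$$

\begin{lemma}\label{le:nu}
For $r\geq1$ we have $\nu_m(r)=-\LL^{m-1}\nu_{m-2}(r-1)$.
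\end{lemma}

\begin{proof}
Put $a=a_r$ and $b=b_r$. Consider the stratum on which $j\ne b$ is the first index with $S_{aj}\ne0$. Adding $\lambda$ times the $j$th basis vector to the $b$th preserves this stratum and adds $\lambda S_{aj}$ to the function. So the stratum contributes $0$.

On the remaining locus, $S$ is nondegenerate exactly when $S_{ab}\neq0$ and the matrix without the indices $a,b$ is nondegenerate. The entry $S_{ab}\in\G_m$ contributes the factor $-1$. The other $m-1$ entries of row $b$ are free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:invert}]
First note that $D$ is legal in the situation of Lemma~\ref{le:star}(b). Indeed, a further edge from $z$ to $p$ turns $D$ into $F$, and by (E4) it turns $C$ into $\LL C$. Hence $\LL(\LL-1)C$ is legal, and $\LL$ is invertible in $\Lambda$.

By Lemma~\ref{le:hyp} we may assume $X=V(f)\subset\A^d$. Let $\xi$ be as in Lemma~\ref{le:valiant}, of size $n$. Write $(\,,)$ for the entrywise pairing of matrices and $E_{ij}$ for the matrix units. Let $\Xi^\perp$ be the annihilator of all the $\xi(x)$. By property (a), $\Xi^\perp$ has a basis consisting of matrix units and differences of two adjacent matrix units.

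Take $m=2n$ or $m=2n+1$ nodes, among them $a_1,\dots,a_n,b_1,\dots,b_n$. Join each node to $0$, and join all pairs of nodes other than the pairs $a_i,b_j$. Every entry of $S$ outside the block $N=(S_{a_ib_j})$ and its transpose is now a free parameter. An edge from $a_i$ to $b_j$ adds a free multiple of $E_{ij}$ to $N$. The legal operation $D(a_i,b_j,b_k-b_j)$ adds a free multiple of $E_{ik}-E_{ij}$, and similarly for columns.

Let $E_0$ be the matrix unit at a position of $x_0$, and put an edge of weight $1$, or of free weight, at that position. Proposition~\ref{pr:R} now shows that both
$$
Z=\{S\in\Sym^m:N+E_0\in\Xi^\perp\},\qquad
Z'=\{S\in\Sym^m:N\in\Xi^\perp+\A^1E_0\}
$$
have classes in $R[\LL^{-1}]$.

Consider $\phi=(\xi(x),N)+x_0$ on $\Sym^m\times\A^{d+1}$. It is linear in $x$, so its bracket is $\LL^{d+1}[Z]$. For the same reason, the locus $x_0=0$ contributes $\LL^d[Z']$. The locus $x_0\neq0,1$ contributes $0$, since scaling $S$ identifies the loci $(\xi,N)=-x_0$ and $(\xi,N)=1-x_0$. On $x_0=1$, stratify $\A^d$ so that $\xi$ can be brought to its rank normal form on each stratum. The contribution is
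$$
-(\LL^d-[X])\,\nu_m(n)-[X]\,\nu_m(n-1).
$$
Therefore $(\nu_m(n-1)-\nu_m(n))[X]\in R[\LL^{-1}]$.

By Lemma~\ref{le:nu}, this coefficient is a unit of $\Lambda$ times $\LL^2-\LL+1$ for $m=2n$, and a unit times $\LL-1$ for $m=2n+1$. These two polynomials generate the unit ideal.
\end{proof}

\section{The Cable}\label{sec:cable}

We now construct the network on which the computation will run. From here through Section~\ref{sec:proof} we take $\Lambda=\Z[\LL,(\LL-1)^{-1}]$; in particular $\LL$ is \emph{not} inverted.

\subsection{Construction}
We call a parameter $\beta$ \emph{balanced} if we take the combination
$$
\LL\cdot(\beta=0)-(\beta\in\A^1).
$$
This combination is unchanged when $\beta$ is multiplied by a unit. It is equivalent to zero if nothing depends on $\beta$.

Fix $g\ge1$ and put $m=4g+3$. Take nodes $u,w_0,\dots,w_m$, set $w_{m+1}=w_0$, and consider
\begin{equation}\label{eq:cable}
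yu^2+\sum_{i=0}^2y_i\,u\cdot w_i
+\sum_{i=0}^m(\alpha_iw_i^2+\beta_i\,w_i\cdot w_{i+1})
+\sum_{i=1}^{m-2}\gamma_i\,w_i\cdot w_{i+2}.
\end{equation}
The $\gamma_i$ range over $\G_m$. The other coefficients range over $\A^1$, with the following exceptions. For $1\le j\le g$, the $j$th \emph{slot} consists of $w_{4j-1},w_{4j},w_{4j+1}$, and it is either open or closed.
\begin{itemize}
\item If it is \emph{open}, its nodes are terminals and $\beta_{4j-1}=\beta_{4j}=0$. Each of $\alpha_{4j-1}$ and $\alpha_{4j+1}$ is minus the sum of the other entries in its row.
\item If it is \emph{closed}, its nodes are not terminals, and $\beta_{4j-1}$ and $\beta_{4j}$ are balanced.
\end{itemize}
The only other terminals are $0$ and $u$. Let $\cab_k$ be the combination in which the first $k$ slots are closed and the rest are open.

The network $\cab_0$ is graphic. To build it, use one edge for each off-diagonal parameter, and join to $0$ every node except the $w_{4j\pm1}$ with $1\le j\le g$.

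\subsection{The Value of the Cable}

\begin{proposition}\label{pr:W}
Let $W$ be the value of $\cab_g$ after deleting the node $u$ and the parameters $y,y_0,y_1,y_2$. Then $W=\LL^2h(\LL)$ for an integer polynomial $h$ with $h(0)=\pm1$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing $w_0$.} Let $A$ be the band matrix on $w_1,\dots,w_m$. If $A$ is invertible, nondegeneracy excludes one value of $\alpha_0$. If $\ker A$ is spanned by a vector $\kappa\neq0$, the determinant is a unit times $(\beta_0\kappa_1+\beta_m\kappa_m)^2$. If $A$ has larger corank, the determinant vanishes.

Call $A$ \emph{bad} if it has corank at least $2$, or has a nonzero kernel vector with $\kappa_1=\kappa_m=0$. Then $W$ is $\LL^2(\LL-1)$ times the class of the matrices which are not bad. The class of all matrices is $0$, because some parameters are balanced. Rescaling $w_3,\dots,w_m$ makes every $\gamma_i$ equal to $1$. Hence
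$$
W=-\LL^2(\LL-1)^{m-1}W',
$$
where $W'$ is the class of bad matrices with all $\gamma_i=1$. We show that $W'$ is a polynomial with constant term $\pm1$.

\emph{Step 2: transfer matrices.} Give $\A^4$ the coordinates $(r,s,r',s')$ and the form $dr\wedge dr'+ds\wedge ds'$. Define elements of $\Sp_4$, which we call \emph{letters}, by
\begin{align*}
M_1(\alpha)(r,s,r',s')&=(-r'-\alpha r,\ s,\ r,\ s'),\\
M_2(\beta)(r,s,r',s')&=(s,\ r-\beta s,\ s'+\beta r',\ r').
\end{align*}
Given $\kappa_1,\kappa_2$, put $\kappa_{-1}=\kappa_0=0$, and define $\kappa_3,\dots,\kappa_{m+1}$ by
$$
\kappa_{i-2}+\beta_{i-1}\kappa_{i-1}+\alpha_i\kappa_i+\beta_i\kappa_{i+1}+\kappa_{i+2}=0\qquad(1\le i<m).
$$
The product $M_2(\beta_i)M_1(\alpha_i)$ takes the vector
$$
(\kappa_i,\ \kappa_{i+1},\ \kappa_{i-2}+\beta_{i-1}\kappa_{i-1},\ \kappa_{i-1})
$$
to the corresponding vector with index $i+1$. So the word
$$
\Gamma=M_1(\alpha_m)M_2(\beta_{m-1})\cdots M_2(\beta_1)M_1(\alpha_1)
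$$
takes $(\kappa_1,\kappa_2,0,0)$ to $(-(A\kappa)_m,\kappa_{m+1},\kappa_m,\kappa_{m-1})$.

Let $\Pi=\{r'=s'=0\}$ and $\Pi'=\{r=s=0\}$. Let $\lambda\subset\Pi$ be the line $r=0$, and let $\lambda'\subset\Pi'$ be the line $r'=0$. We have identified $\ker A$ with $\Pi\cap\Gamma^{-1}\Pi'$, and
\begin{equation}\label{eq:bad}
A\text{ is bad}\iff \Gamma\Pi=\Pi'\ \text{ or }\ \Gamma\lambda=\lambda'.
\end{equation}

\emph{Step 3: Schubert cells.} We use the Bruhat decomposition of $\Sp_4$ over $\Z$; see \cite[II.1, II.13]{Jan}. Let $B$ be the stabilizer of the flag $(\lambda,\Pi)$ and $U$ its unipotent radical. The $M_i(0)$ represent the simple reflections $\pi_1,\pi_2$, and $M_i(t)M_i(0)^{-1}$ parametrizes the corresponding root subgroup of $U$. The longest element $\pi_0$ has length $4$. Thus four consecutive letters with free parameters give the family $U\dot\pi_0$, for a representative $\dot\pi_0$ of $\pi_0$.

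Any family $Z\to\Sp_4$ acts by left multiplication on the Grothendieck group of schemes over $\Sp_4/B$. Let $H$ be the $\Z[\LL]$-span of the Schubert cells $\Omega_\pi$ in this group. A letter $M_i$ with free parameter acts on $H$ as the Hecke operator
$$
T_i\Omega_\pi=\begin{cases}\Omega_{\pi_i\pi}&\text{if }\ell(\pi_i\pi)>\ell(\pi),\\
(\LL-1)\Omega_\pi+\LL\,\Omega_{\pi_i\pi}&\text{otherwise.}\end{cases}
$$
If a family $Z$ lands in $B\pi B$, then the family $U\times Z$ acts on $H$ as
\begin{equation}\label{eq:average}
[Z]\,\LL^{4-\ell(\pi)}T_\pi,
\end{equation}
where $T_\pi$ is the product of the $T_i$ along a reduced word. To see this, factor the elements of $Z$ through $B\times\{\dot\pi\}\times B$. The factors in $B$ have no effect, since $B$ normalizes $U$ and preserves each cell. The subgroup $U\cap\dot\pi U\dot\pi^{-1}$ then contributes the power of $\LL$.

The flag $(\lambda',\Pi')$ is opposite to $(\lambda,\Pi)$. The flags sharing its line or its plane form two projective lines. Their union meets $\Omega_{\pi_0}$ in a scheme of class $2\LL-1$, meets two other cells in one point each, and misses the rest. By \eqref{eq:bad}, $W'$ is obtained by intersecting $\Gamma\Omega_1$ with this union.

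\emph{Step 4: the balanced parameters.} Expand these parameters. In each term, a slot in which some $\beta$ is set to zero contributes a block
$$
M_2(0)\qquad\text{or}\qquad M_2(0)M_1(\alpha)M_2(0).
$$
The four letters immediately to the left of this block are free and belong to no other block. Together with them, the block gives the family $U\dot\pi_0\cdot(\text{block})$.

Now $\dot\pi_0\cdot(\text{block})$ is either a representative of a Weyl group element, or such a representative times a root element with parameter $\pm\alpha$. In the second case it lies in one Bruhat cell for $\alpha=0$ and in one Bruhat cell for $\alpha\in\G_m$. By \eqref{eq:average}, every term of the expansion therefore takes $\Omega_1$ into $H$. So $W'\in\Z[\LL]$.

Each term in which some $\beta$ is set to zero has a coefficient divisible by $\LL$. The remaining term is an alternating product of $2m-1\ge4$ operators $T_i$. Modulo $\LL H$, it takes $\Omega_1$ to $\pm\Omega_{\pi_0}$. Hence $W'$ has constant term $\pm1$.
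\end{proof}

\section{Gates}\label{sec:gates}

In this section we show that closing a slot can be made to carry out an arithmetic operation on multiples of $u$.

\begin{definition}
A \emph{state} is a $\Z[\LL]$-linear combination of tuples $(Z;p_1,\dots,p_r)$, where $Z$ is of finite type over $\Z$ and $p_i\in\mathcal O(Z)$. The $p_i$ are the \emph{registers}. We attach a state to $\cab_k$ by multiplying the parameter scheme by $Z$ and adding the terminals $p_iu$. The state is \emph{computable} if, for some $k$ and all $g\ge k$, the result is graphic.
\end{definition}

We write $p$ for the terminal $pu$. Registers may be duplicated or forgotten, and the constants $0$ and $1$ are always available.

\subsection{Operations at a Slot}
Fix $k$ and put $(a,b,c)=(w_{4k-1},w_{4k},w_{4k+1})$. We consider networks obtained from a term of $\cab_{k-1}$ as follows. Multiply the parameter scheme by a scheme $Z$, and adjoin new nodes. Then add terms and terminals, with coefficients in $\mathcal O(Z)$, which involve only $u$, the nodes of open slots, and the new nodes. Call a terminal \emph{small} if it involves only $u$ and $b$.

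\begin{lemma}\label{le:absorb}
Adding an $\mathcal O(Z)$-linear combination of $u^2$, $b^2$ and the $u\cdot w_j$, $j\le4k$, to such a network gives an equivalent network. In particular, the network absorbs $v^2$ for every difference $v$ of small terminals.
\end{lemma}

\begin{proof}
For $3\le j\le4k$, a term $\phi\,u\cdot w_j$ is removed by the substitution
$$
w_{j-2}\mapsto w_{j-2}-(\phi/\gamma_{j-2})\,u.
$$
This fixes all terminals, and creates only multiples of $u^2$ and of $u\cdot w_i$ with $i<j$. Descending on $j$, we are left with multiples of $u\cdot w_0$, $u\cdot w_1$, $u\cdot w_2$, $u^2$ and $b^2$. These are removed by translating $y_0,y_1,y_2,y$ and $\alpha_{4k}$.
\end{proof}

Write $\{z=p+tv\}$ for the operation which adjoins a parameter $t\in\A^1$ to $Z$ and adds the terminal $z=p+tv$. Write $\{z=p\}$ for duplication of the terminal $p$.

\begin{lemma}\label{le:legal}
Let $p,p'$ be small terminals and $v$ a difference of small terminals. Then the following operations are legal:
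\begin{enumerate}
\item[(a)] $F(z,p,v)$, for any terminal $z$;
\item[(b)] $\{z=p+tv\}-\{z=p'+tv\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $v=p_1-p_0$. By Lemma~\ref{le:star}(b), the operation $D(z,p_0,v)+(\LL-1)C(z,p_0,v)$ is legal. Follow it by an edge from $z$ to $p$.

The first term becomes $F(z,p,v)$, because $v\cdot(p-p_0)$ is covered by Lemma~\ref{le:absorb}. In the second term, (E4) replaces $(z-p)^2$ by $(p_0+tv-p)^2$, which is covered by the same lemma. So
$$
F(z,p,v)+\LL(\LL-1)C(z,p_0,v)
$$
is legal. Subtract the case $p=p_0$, and recall that $F(z,p_0,v)$ is legal.

(b) By (a) and Lemma~\ref{le:star}(a), $D(z,p,v)+(\LL-1)C(z,p,v)$ is legal for every small $p$. Apply it to a new node $z$. The first term is independent of $p$ by Lemma~\ref{le:absorb}. The second is $(\LL-1)\{z=p+tv\}$ by (E4). Subtract the same expression for $p'$, and divide by $\LL-1$.
\end{proof}

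The next lemma imposes two equations without a factor of $\LL$.

\begin{lemma}\label{le:test}
Suppose that only the parameters $Z$ and small terminals have been added to $\cab_{k-1}$. Let $v,v'$ be differences of small terminals.
\begin{enumerate}
\item[(a)] It is legal to close the $k$th slot, keeping the small terminals, and at the same time to replace $Z$ by the closed subscheme on which $v$ and $v'$ are multiples of $u$.
\item[(b)] After this, suppose that we forget all terminals involving $b$ except one, $z=p+\kappa b$. Here $p$ is a multiple of $u$, and we assume that $\kappa\in\mathcal O(Z)$ is invertible. Then replacing $\kappa$ by $1$ gives an equivalent network.
\end{enumerate}
\end{lemma}

We call the operation in (a) \emph{testing $v$ and $v'$}.

\begin{proof}
(a) Apply $F(a,0,v)-F(a,0,b)$ and $F(c,0,v')-F(c,0,b)$, and forget $a$ and $c$. The two parameters $\sigma$ make $\alpha_{4k-1}$ and $\alpha_{4k+1}$ free. Since $a$ is no longer a terminal, the proof of Lemma~\ref{le:absorb} now applies to $j=4k+1$ as well. It removes the added multiples of $u\cdot c$ and $u\cdot a$.

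Let $\phi\in\mathcal O(Z)$ be the coefficient of $b$ in $v$. What remains of the first operation is the combination
$$
(\beta_{4k-1}=t\phi)-(\beta_{4k-1}=t),\qquad t\in\A^1 .
$$
It vanishes where $\phi\neq0$. Where $\phi=0$, it makes $\beta_{4k-1}$ balanced. The same argument applies to $v'$ and $\beta_{4k}$.

(b) Rescale the node $b$. This multiplies $\alpha_{4k}$, $\beta_{4k-1}$, $\beta_{4k}$, $\gamma_{4k-2}$ and $\gamma_{4k}$ by units. None of these parameters occurs in another entry, and their ranges are invariant under scaling.
\end{proof}

\subsection{Subtraction and Multiplication}
Let $p,r,s$ be registers of a state. Write $\Phi(p,r,s)$ for the state obtained by adjoining a parameter $x\in\G_m$ and the three registers
$$
p+xr,\qquad x(p+xr),\qquad xs .
$$
The essential point is that $x$ is used three times.

\begin{proposition}\label{pr:gates}
Let $p,p',r,s$ be registers of a computable state.
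\begin{enumerate}
\item[(a)] The state with the additional register $p-p'$ is computable.
\item[(b)] The state $\Phi(p,r,s)-\Phi(p',r,s)$ is computable.
\end{enumerate}
\end{proposition}

\begin{proof}
We work at the first open slot. By Lemma~\ref{le:legal}(b), the operation
$$
O(z;P,v)=\{z=P+tv\}-\{z=tv\}+\{z=0\}
$$
is legal for a small terminal $P$. Suppose that $b$ has coefficient $1$ in $v$, and that $z$ is later tested. Then $t=0$ in the second term, which cancels the third. In the first term, $z$ becomes the unique multiple of $u$ of the form $P+tv$.

(a) Apply
$$
\{P=p+t(b-p')\}-\{P=p'+t(b-p')\}+\{P=b\},
$$
then apply $O(z;P,b)$, and test $P-b$ and $z$. The first test forces $t=1$. So the last two displayed terms cancel, and $P=p-p'+b$. The second test gives $z=p-p'$. Now forget $P$ and $b$.

(b) By (a) we may assume that $e=s-r$ is a register. The operation
$$
\{P=p+x(b-e)\}-\{P=p'+x(b-e)\}
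$$
is legal with $x\in\A^1$. It is also legal with $x\in\G_m$, because the terms with $x=0$ are duplications. Apply it with $x\in\G_m$. Then apply $O(z_1;P,b-s)$, then $O(z_2;P,b-z_1)$, and then the legal operation
\begin{equation}\label{eq:third}
\begin{split}
&\{z_3=P+tb\}-(\LL-1)\{z_3=P\}\\
&\qquad-\{z_3=tb\}+(\LL-1)\{z_3=b\}+\{z_3=0\}.
\end{split}
\end{equation}
Test $z_1$ and $z_2$, and forget $P$ and $b$.

We follow the term containing $p$; the other is treated in the same way. The tests give
$$
z_1=p+x(s-e)=p+xr,\qquad z_2=p+x(z_1-e).
$$
Put $p_0=p-xe$, so that $P=p_0+xb$. By Lemma~\ref{le:test}(b), the term $\{z_3=P+tb\}$ is now equivalent to
$$
\{z_3=p_0\}+(\LL-1)\{z_3=p_0+b\},
$$
and $\{z_3=P\}$ is equivalent to $\{z_3=p_0+b\}$. So the first line of \eqref{eq:third} is equivalent to $\{z_3=p_0\}$. By the same argument the second line is equivalent to zero.

Finally, part (a) supplies the registers $z_2-z_3=xz_1$ and $z_1-z_3=xs$.
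\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Each multiplication gate introduces a new variable. We use two of its three outputs to tie that variable to the previous one, and the third to compute.

\begin{proposition}\label{pr:poly}
Let $f\in\Z[x_1,\dots,x_d]$. Consider the state with parameters $(x_1,\dots,x_d)\in\G_m^d$ and a balanced parameter $\omega$, and with the single register $f-\omega$. This state is computable.
\end{proposition}

\begin{proof}
We describe two moves which preserve computability. In both, $s$ is a register which does not depend on $\omega$.

\emph{A new variable.} Suppose that the state is a product of two states, one of which has the single register $\omega$ and total class zero. Apply $\Phi(\omega,0,s)-\Phi(0,0,s)$, and forget the old copy of $\omega$. The second term vanishes, since nothing in it depends on $\omega$. The first has a new parameter $x\in\G_m$ and the registers $\omega$, $x\omega$ and $xs$.

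\emph{Reusing a variable.} Suppose that $\omega$ is balanced, that $x_i\in\G_m$ is another parameter, and that the registers depending on $\omega$ are $\omega$ and $x_i\omega$. Compute $-x_i\omega$ and apply
$$
\Phi(0,\omega,s)-\Phi(-x_i\omega,\omega,s).
$$
Then forget the old registers depending on $\omega$. The new registers are $\omega'$, $x\omega'$ and $xs$, where $\omega'=x\omega$ in the first term and $\omega'=(x-x_i)\omega$ in the second.

Where $x\ne x_i$, the parameter $\omega'$ is balanced in both terms, so they cancel. Where $x=x_i$, the second term vanishes because nothing depends on $\omega$. We are left with the original state, with $\omega$ renamed $\omega'$, and with the additional register $x_is$.

Now start with the computable state $(\omega=0)-(\omega=1)$. Apply the first move and keep only the register $x\omega$. The result is $\LL-1$ times the register $0$, minus a register ranging over $\G_m$. This is a balanced register, which we again call $\omega$.

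Keep one register for each monomial of $f$, initially equal to $1$. For $i=1,\dots,d$ in turn, create $x_i$ by the first move. Use the second move to multiply each monomial register by the required power of $x_i$, and then forget $x_i\omega$. At the end, form $f-\omega$ by repeated subtraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:hyp} it suffices to treat $X=V(f)\subset\G_m^d$. Attach the state of Proposition~\ref{pr:poly} to $\cab_g$, where $g$ is the number of slots used. This gives a graphic combination with a terminal $zu$, where $z=f-\omega$.

Adjoin a node $n$, and join it to $zu$ and to $0$. This adds
$$
\sigma n^2-xz\,n\cdot u+xz^2u^2,\qquad(\sigma,x)\in\A^2.
$$
Subtract the same construction with $0$ in place of $zu$. Where $\sigma\ne0$, eliminating $n$ only translates $y$, so the two terms cancel. Where $\sigma=0$, the second term is degenerate. The first then has determinant $-x^2z^2$ times the determinant on $w_0,\dots,w_m$, and $y,y_0,y_1,y_2$ are unconstrained.

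Since $\omega$ is balanced, the locus $z\neq0$ has class
$$
\LL\big((\LL-1)^d-[X]\big)-(\LL-1)^{d+1}=(\LL-1)^d-\LL[X].
$$
By Proposition~\ref{pr:W}, the value of our graphic combination is
$$
(\LL-1)\cdot\LL^4\cdot\LL^2h(\LL)\cdot\big((\LL-1)^d-\LL[X]\big).
$$
It lies in $R[(\LL-1)^{-1}]$. Hence $\LL^7h_1(\LL)[X]\in R$, where $h_1$ is $h$ times a power of $\LL-1$. In particular $h_1(0)=\pm1$.

The polynomials $a$ with $a(\LL)[X]\in R$ form an ideal of $\Z[\LL]$. This ideal contains $\LL^7h_1$, and by Theorem~\ref{th:invert} it contains some $\LL^M$. As $h_1$ is invertible modulo $\LL^M$, it contains $\LL^7$.
\end{proof}

\section{A Lower Bound for the Exponent}\label{sec:lower}

In this last section we prove Theorem~\ref{th:lower} by counting points in characteristic $2$. Let $q$ range over the powers $2^s$, $s\geq1$. Let $\mathcal P$ be the group of integer-valued functions of $q$ which are congruent modulo $2q^2$ to a polynomial in $\Z[q]$.

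Since $2q^2$ divides $q^3$, the polynomial $1+q+q^2$ is an inverse of $1-q$ modulo $2q^2$. So an integer-valued function $\phi$ lies in $\mathcal P$ if and only if $(q-1)\phi$ does.

The last step of the following proof is the case $p=2$ of a relation between $c_2$ invariants at $p$ and at $p^s$, due to Esipova and Yeats \cite{EY}. We include the short argument.

\begin{proposition}\label{pr:P}
The counting function of every element of $R$ lies in $\mathcal P$.
\end{proposition}

\begin{proof}
We show by induction on the number $e$ of edges that $\tau(G)$ has counting function in $\mathcal P$ for every connected $G$. By \eqref{eq:strata}, it is enough to show this for one of $X_G$ and $Y_G$.

Each of $P_G$ and $Q_G$ is the determinant of a symmetric matrix depending linearly on the edge variables; for $P_G$ see \cite[\S2]{BEK}. The sizes of these matrices are $b_1(G)$ and $e-b_1(G)$. Let $r$ be the smaller size, and let $S(x)$ be the corresponding matrix. If $r\le1$ the count is clearly a polynomial, and if $e\le4$ it is a polynomial by \cite{Ste}.

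Suppose that $r\ge2$ and $e>2r$. M\"obius inversion on the subspaces of the kernel gives
$$
\#\{\det S\neq0\}=\sum_{j\ge0}(-1)^jq^{\binom j2}\sum_{\dim V=j}\#\{x:S(x)V=0\}.
$$
By symmetry, $S(x)V=0$ imposes at most $jr-\binom j2$ linear conditions on $x$. So the terms with $j=0,1,2$ are divisible by $q^e$, $q^{e-r}$ and $q^{e-2r+2}$ respectively. Thus every term is divisible by $q^3$.

There remains the case $e=2b_1(G)\ge6$. Here Brown and Schnetz \cite[Theorem 29]{BS} prove
$$
q^e-\#Y_G(\F_q)\equiv-q^2\,\#V(f)(\F_q)\pmod{q^3};
$$
the statement is also given in \cite[\S2.4]{BSY}. In it, $f$ is the five-invariant of $G$. This is an integral form, possibly zero, of degree $n=e-5$ in $n$ variables, and $V(f)\subset\A^n$.

Summing $1-f^{q-1}$ over $\F_q^n$ shows that $\#V(f)(\F_q)$ is congruent modulo $2$ to the coefficient of $(x_1\cdots x_n)^{q-1}$ in
$$
f^{q-1}\equiv\prod_{i=0}^{s-1}f(x_1^{2^i},\dots,x_n^{2^i}).
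$$
To contribute, the monomial taken from the factor $i=0$ must have all exponents odd. As it has degree $n$, it is $x_1\cdots x_n$. By induction, the same monomial of $f$ is taken from every factor. If $c$ is its coefficient, then $\#V(f)(\F_q)\equiv c^s\equiv c\pmod2$. Hence $\#Y_G(\F_q)\equiv cq^2\pmod{2q^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
At $q=2^s$, the counting function of $\LL^2[\Spec\F_8]$ is $3q^2$ if $3\mid s$, and $0$ otherwise. Suppose that it is congruent to $c_0+c_1q+c_2q^2$ modulo $2q^2$. Taking $s$ large gives $c_0=c_1=0$. Then $s=3$ shows that $c_2$ is odd, while $s=1$ shows that it is even. So the function is not in $\mathcal P$, and Proposition~\ref{pr:P} applies.
\end{proof}

\end{document}
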